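# Stable Multi-Kinks and Kink-Antikink Solutions of Every Winding Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halcrow and Babaev found numerically a bound 2-kink and a metastable kink-antikink pair, the lavíon. We prove that such solutions exist and are nonlinearly stable. In their kink-antikink theory, at their parameter values, there is a lavíon of every non-zero winding number. This follows from a general criterion, which also gives theories with exponentially many lavíons. We construct a lavíon with two fields and a quartic potential, and neither number can be lowered. We also find the exact parameter range in which their 2-kink exists.

## 1 Introduction

Kinks are the simplest solitons, but a single scalar field cannot bind them into static clusters. With two fields, one component can supply attraction and the other repulsion. The resulting clusters are useful models of nuclei, vortex molecules and groups of domain walls.

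Halcrow and Babaev [1] built two theories on this idea. One has a bound 2-kink. In the other, a non-polynomial barrier prevents a kink and an antikink from annihilating, and they named the bound pair a lavíon. Bound $N$-kinks with $N\le20$ were later found in a modified sine-Gordon theory [2], and wall clusters in a model of barium titanate [3]. The evidence in these papers is numerical, supported by an asymptotic formula for the force. Exact results are available for 2-kinks of the Wess–Zumino model [4]. There is also an explicit non-topological solution of a quartic theory, whose linear stability was checked numerically [5]. That theory has only one vacuum, so the solution is not a kink-antikink pair.

We prove three results, none of which relies on simulation.

* The multi-kinks of [1] and [2] exist and are stable if $\mu<m$. If $\mu\ge m$ they do not exist, even as unstable solutions (Theorem 3).
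* Under two pointwise conditions on the potential, *every* non-trivial winding class contains a stable bound state (Theorem 4). The conditions hold in the kink-antikink theory of [1] at the parameters used there. That theory therefore has infinitely many lavíons, and we determine their cheapest fission channel (Theorem 5).
* A renormalisable theory of two fields supports a lavíon (Theorem 6).

Our method is to minimise length in the Jacobi metric, a standard approach to connecting orbits [6, 7]. The closest mathematical work is that of Caldiroli and Jeanjean [8] and Caldiroli and Nolasco [9]. Under a geometric condition, they obtain infinitely many homoclinic orbits winding around a *singularity* of the potential. Our potentials are smooth, so winding is protected only by a finite barrier, and we also need stability under the field dynamics. We borrow the use of geodesically convex domains (see [10]), the shortening of broken orbits near an equilibrium (compare [11]), and the Cazenave–Lions stability argument [12].

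Section 2 develops the tools. We treat multi-kinks in Section 3, lavíons of arbitrary winding in Section 4, and the quartic theory in Section 5.

## 2 Interactions

Consider a field $\Phi=(\Phi_1,\Phi_2)$ with static energy and equation of motion
$$E(\Phi)=\int_{\mathbb R}\Big(\tfrac12|\Phi'|^2+V(\Phi)\Big)dx,\qquad \Phi_{tt}-\Phi_{xx}+\nabla V(\Phi)=0 .$$
Throughout, $V\ge0$ is real analytic and its zeros, the vacua, have positive definite Hessians. The masses at a vacuum are the square roots of the Hessian's eigenvalues. By a *solution* we mean a non-constant finite-energy solution of $\Phi''=\nabla V(\Phi)$. It tends to vacua as $x\to\pm\infty$ and satisfies
$$|\Phi'|^2=2V(\Phi). \tag{2.1}$$

We call a solution $\Phi$ *stable* if it has both of the following properties.

1. Every configuration sufficiently close to $\Phi$ in $H^1$, other than a translate of $\Phi$, has strictly larger energy.
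2. For each $\eta>0$, initial data sufficiently close to $(\Phi,0)$ in $H^1\times L^2$ stay within $\eta$ of the translates of $(\Phi,0)$ for all time.

The Jacobi length of a path in field space is $L=\int\sqrt{2V}\,|d\Phi|$. We have $E\ge L$, with equality exactly when (2.1) holds. Let $d$ be the associated distance. It induces the usual topology because the vacua are isolated. We assume that $d$-bounded sets are bounded, which is clear in all our examples.

To keep track of winding we may remove finitely many *holes* from the plane. These are open topological discs with smooth boundaries, whose closures are disjoint and contain no vacuum. Call the remaining set $K$. Let $\gamma$ be a homotopy class of paths in $K$ from a vacuum $a$ to a vacuum $b$, other than the class of a constant path. Let $\ell(\gamma)$ be the infimum of $L$ over $\gamma$.

The infimum is attained, and the minimisers form a compact set. Indeed, paths of bounded length parametrised at constant Jacobi speed are equicontinuous, $L$ is lower semicontinuous, and uniform limits stay in $\gamma$.

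The lift of a minimiser to the universal cover of $K$ is injective, since a closed loop could be cut out. Hence a minimiser meets vacua finitely many times. An arc between consecutive visits which avoids $\partial K$ is a geodesic. By the Maupertuis–Jacobi principle it becomes a solution when parametrised by $dx=|d\Phi|/\sqrt{2V}$. The range of $x$ is all of $\mathbb R$, because $\sqrt{2V}\le C|\Phi-v|$ near a vacuum $v$.

### 2.1 Attraction at a vacuum

A minimiser which passes through a vacuum describes infinitely separated kinks. The following lemma excludes this.

**Lemma 1.** *Suppose two solutions approach a vacuum $v$ from the same direction, meaning that $(\Phi-v)/|\Phi-v|$ has the same limit along both. Then the path formed by joining them at $v$ can be strictly shortened inside any small disc about $v$.*

*Proof.* Near $v$ we have $c|\Phi-v|\le\sqrt{2V}\le C|\Phi-v|$. Take a point on each tail at Euclidean distance $r$ from $v$. The route between them through $v$ has length at least $cr^2$. The chord between them has Euclidean length $o(r)$, hence Jacobi length $o(r^2)$. ∎

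To find the direction of a tail we use a standard consequence of the strong stable manifold theorem. If the masses at $v$ are $m_1<m_2$, then a tail is either tangent to the light eigendirection or is $O(e^{-m_2|x|})$.

### 2.2 From shortest paths to stable solutions

**Proposition 2.** *Suppose that*

*(i) no minimiser of $\gamma$ touches $\partial K$ or passes through a vacuum between its endpoints;*

*(ii) some non-constant orbit of $\Phi''=\nabla V$ which tends to $a$ as $x\to-\infty$ is not a minimiser of $\gamma$.*

*Then $\gamma$ has finitely many minimisers up to translation. Each is a stable solution with energy $\ell(\gamma)$.*

*Proof.* By (i), the minimisers are solutions with energy $\ell(\gamma)$.

We first show there are finitely many. The local unstable manifold of $(a,0)$ is an analytic graph over a neighbourhood of $a$,
$$\Phi'=H^{1/2}(\Phi-a)+O(|\Phi-a|^2),$$
where $H$ is the Hessian. So the orbits leaving $a$ are labelled analytically by the point $\xi=\Phi_\xi(0)$ at which they first cross a small circle $\mathcal C$ about $a$. Let $M\subset\mathcal C$ label the minimisers. It is closed, by compactness.

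Suppose $\xi$ is an accumulation point of $M$. Choose $T$ so large that the length of $\Phi_\xi$ after $x=T$ is very small. All minimisers have the same total length, so the same holds for $\Phi_\zeta$ when $\zeta\in M$ is near $\xi$. These orbits stay near $b$ for $x\ge T$, so at $x=T$ they lie on the local stable manifold of $(b,0)$.

This is an analytic condition on $\zeta$, and it holds on a set accumulating at $\xi$. It therefore holds for all $\zeta$ near $\xi$. The corresponding orbits belong to $\gamma$ and form a smooth family of critical points of $E$ in $\Phi_\xi+H^1$. Thus they all have energy $\ell(\gamma)$.

The set of accumulation points of $M$ is therefore open as well as closed. If $M$ were infinite we would have $M=\mathcal C$, contradicting (ii).

Now fix a minimiser $\Phi$, and consider the closed $H^1$-ball of radius $\rho$ about it. Since $H^1\subset L^\infty$, we can choose $\rho$ so small that every $\Psi$ in the ball satisfies three conditions:

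* it lies in $\gamma$;
* it is not a translate of a different minimiser;
* outside a fixed interval $[-X,X]$, it takes values in discs about $a$ and $b$ on which $V$ is uniformly convex.

Then $E(\Psi)\ge\ell(\gamma)$, with equality only for translates of $\Phi$. This is property 1.

For $0<\eta<\rho$, we claim that $E$ is bounded away from $\ell(\gamma)$ on the configurations at distance exactly $\eta$ from the translates of $\Phi$. Otherwise there is a sequence of such $\Psi_n$ with $E(\Psi_n)\to\ell(\gamma)$. After translating them into the ball, we may assume they converge weakly and locally uniformly to some $\Psi$. By lower semicontinuity, $\Psi$ is a translate of $\Phi$. Put $\phi_n=\Psi_n-\Psi$. As $\Psi$ is a critical point,
$$E(\Psi_n)-E(\Psi)=\int\Big(\tfrac12|\phi_n'|^2+V(\Psi+\phi_n)-V(\Psi)-\nabla V(\Psi)\cdot\phi_n\Big)dx\ \ge\ c\|\phi_n\|_{H^1}^2-o(1).$$
Here we used convexity outside $[-X,X]$ and uniform convergence inside it. Hence $\phi_n\to0$ in $H^1$, a contradiction.

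The wave equation is locally well posed in $(\Phi+H^1)\times L^2$ and conserves $E+\frac12\|\Phi_t\|_{L^2}^2$. A nearby field with small enough excess energy can never reach distance $\eta$, and its kinetic energy is bounded by the excess. These bounds give global existence and property 2. ∎

## 3 Theories with stable multi-kink configurations

The 2-kink theory of [1] and the modified sine-Gordon theory of [2] have potentials
$$V=\tfrac12\Phi_1^2(1-\Phi_1^2)^2+\frac{\mu^2}{2}\Big(1-\Phi_1^2-\frac{\Phi_2}{m}\Big)^2, \tag{3.1}$$
$$V=1-\cos\Phi_1+\frac{\mu^2}{8}\Big(1-\frac{2\Phi_2}{m}-\cos\frac{\Phi_1}{2}\Big)^2, \tag{3.2}$$
with $\mu,m>0$. The vacua are ordered by $\Phi_1$. An $N$-kink joins vacua $N$ steps apart, and we write $E_N$ for the Jacobi distance between them.

The asymptotic force computed in [1, 2] is attractive when $\mu<m$. It cannot tell us whether a bound state survives at finite separation when $\mu\ge m$. We show that none does.

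**Theorem 3.** *If $\mu<m$, then (3.1) has a stable 2-kink with energy $E_2<2E_1$, and (3.2) has a stable $N$-kink for every $N\ge1$, with energies satisfying $E_{j+k}<E_j+E_k$. If $\mu\ge m$, neither theory has an $N$-kink solution with $N\ge2$.*

*Proof.* Put $\nu=\mu/m$ and $z=\Phi_1$. Both potentials take the form
$$V=U(z)+\tfrac12\nu^2\big(Y-h(z)\big)^2 .$$
For (3.1), $Y=m-\Phi_2$, $U=\frac12z^2(1-z^2)^2$ and $h=mz^2$. For (3.2), $Y=\Phi_2$, $U=1-\cos z$ and $h=m\sin^2(z/4)$.

In both cases $U$ and $h\ge0$ are even, and $(z,Y)=(0,0)$ is a vacuum with masses $1$ and $\nu$. In (3.2) all vacua are equivalent under $(z,Y)\mapsto(z+2\pi,m-Y)$. The static equations are
$$z''=U'(z)-\nu^2h'(z)(Y-h),\qquad Y''=\nu^2(Y-h).$$
For any solution, the second equation gives
$$Y(x)=\frac\nu2\int e^{-\nu|x-y|}h(z(y))\,dy\ \ge\ ce^{-\nu|x|},\qquad c>0. \tag{3.3}$$

In (3.1) we also have $|z|\le1$. Otherwise $|z|$ attains a maximum $z_*>1$, and (3.3) gives $Y\le mz_*^2$. At the maximum we would have $|z|''\ge U'(z_*)>0$, which is impossible.

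*The case $\nu<1$.* By (3.3), any tail at $(0,0)$ decays more slowly than $e^{-|x|}$. It therefore arrives along the positive $Y$ axis. We use no holes, so by Lemma 1 no minimiser passes through an intermediate vacuum. This gives (i). It also gives the strict inequalities, because two minimisers joined at a vacuum cannot form a minimiser.

Condition (ii) holds in (3.1) because some orbits leave the vacuum at $z=-1$ into the region $z<-1$. It holds in (3.2) because of the unbounded orbit $z=0$, $Y=e^{\nu x}$. Proposition 2 now applies.

*The case $\nu\ge1$.* It suffices to show that $z$ never vanishes along a solution. Define
$$p=\nu(Y-h)-z',\qquad q=Y'-\nu z .$$
The static equations become
$$p'=\nu h'(z)\,p+\nu q+g(z),\qquad q'=\nu p,\qquad\text{where } g(z)=\nu^2z-U'(z). \tag{3.4}$$
For (3.1), $g=z(\nu^2-1+4z^2-3z^4)$ is positive when $0<z\le1$. For (3.2), $g=\nu^2z-\sin z$ is positive when $z>0$.

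Suppose $z(x_0)=0$. Then $z'(x_0)\ne0$, since otherwise $z\equiv0$ and $Y\equiv0$. Using the symmetries $x\to-x$ and $z\to-z$, we may assume $Y'(x_0)\ge0$ and $z'(x_0)>0$. At $x_0$, equation (2.1) reads $z'^2+Y'^2=\nu^2Y^2$. As $Y>0$, this gives $p(x_0)\ge0$, and also $q(x_0)\ge0$.

Regard (3.4) as a linear system for $(p,q)$. Its off-diagonal coefficients are positive, and so is its source while $z>0$. Hence, for as long as $z>0$, both $p$ and $q$ are positive and $q$ increases.

If $z$ vanishes again, then $Y'=q>0$ at that point, and we repeat the argument with $-z$. The zeros of $z$ are simple and cannot accumulate. So $Y'-\nu|z|$ is positive and increasing for all $x>x_0$. This contradicts the boundedness of $Y$. ∎

The line of marginal stability, located numerically in [1], is therefore exactly $\mu=m$. The line $m\approx3\mu/8$ quoted there for the largest vibrational frequency lies in the forbidden region, and should presumably read $\mu\approx3m/8$.

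## 4 Theories with infinitely many metastable kink-antikink configurations

A lavíon can fail to exist in two ways. Its path can slip over the barrier, or it can break into separated kinks at a vacuum. We impose one condition against each. Let $G=2V+\Phi\cdot\nabla V$.

**(A)** All vacua lie on a circle $|\Phi|=R$, and $G>0$ at every other point with $|\Phi|\ge R$. At each vacuum, the radial and tangential second derivatives of $V$ satisfy $m_r^2<m_\theta^2$.

**(B)** The holes lie inside this circle, and $2\kappa V+\partial_nV<0$ on their boundaries. Here $n$ is the unit normal pointing out of the hole, and $\kappa$ is the curvature, positive for a round hole.

**Theorem 4.** *If (A) and (B) hold, every non-trivial class $\gamma$ contains a stable solution with energy $\ell(\gamma)$. Whenever two non-trivial classes can be composed,*
$$\ell(\gamma_1\gamma_2)<\ell(\gamma_1)+\ell(\gamma_2). \tag{4.1}$$

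The holes only label the solutions. Stability is with respect to all small perturbations in the original theory.

*Proof.* Near a hole, let $t$ be the Euclidean distance from its boundary and $u$ the arclength along the boundary. The Jacobi metric is $2V\big(dt^2+(1+\kappa t)^2du^2\big)$. By (B), $V(1+\kappa t)^2$ decreases with $t$ in a thin collar $0\le t\le t_0$.

A path which touches the hole contains an arc in the collar with both ends on $t=t_0$. Projecting this arc onto $t=t_0$ preserves the class and strictly reduces the length. So minimisers avoid $\partial K$.

Next take any solution and put $\sigma=R^2-|\Phi|^2$. By (2.1),
$$\sigma''=-2G(\Phi).$$
Since $\sigma\to0$ at both ends, (A) rules out a non-positive minimum. Hence $\sigma>0$ everywhere. Some orbits leave $a$ outside the circle, so (ii) holds.

At a vacuum $v$ with Hessian $H$ we have $G(v)=0$ and $\nabla G(v)=Hv$. Since $G\ge0$ on the circle, $Hv$ is radial. Thus $m_r$ and $m_\theta$ are the masses. Integrating radially inwards from the circle gives
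$$G\ge-\big(\tfrac12m_r^2+o(1)\big)\sigma\qquad\text{as }\Phi\to v\text{ with }\sigma>0.$$

Choose $\lambda$ with $m_r<\lambda<m_\theta$. Far along a tail we have $\sigma''\le\lambda^2\sigma$, so the maximum principle gives $\sigma\ge ce^{-\lambda|x|}$. As $\sigma\le2R|\Phi-v|$, the tail decays more slowly than $e^{-m_\theta|x|}$. It therefore arrives radially, and from inside the circle.

All tails at $v$ thus have the same direction. By Lemma 1, no minimiser passes through a vacuum. This proves (i) and (4.1), and Proposition 2 completes the proof. ∎

### 4.1 An example: the Halcrow–Babaev theory

The kink-antikink theory of [1] is
$$V=\tfrac12(1-\Phi_1^2)^2+\tfrac12(1-\Phi_2^2)^2+\mu_1(\Phi_1^2-\Phi_2^2)^2+\mu_2\operatorname{sech}\big(\mu_2|\Phi|^2\big)-c_0, \tag{4.2}$$
where we have subtracted the vacuum energy $c_0$. With $s=|\Phi|^2$ and polar angle $\theta$,
$$V=f(s)+(\mu_1+\tfrac14)s^2\cos^22\theta,\qquad f(s)=(1-s/2)^2+\mu_2\operatorname{sech}\mu_2s-c_0 .$$

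Take $\mu_1\ge0$ and $\mu_2\ge1$. Then $f'<0$ for $s\le2$ and $f''>0$ for $s\ge2$. So $f$ has a single minimum, at some $s_v>2$, and there are four vacua on the diagonals. Also $0<c_0\le\mu_2\operatorname{sech}2\mu_2$.

We will use one hole around the origin, invariant under quarter turns. Let $\gamma_n$ be the class of paths making $n$ quarter turns from a vacuum, and put $E_n=\ell(\gamma_n)$ with $E_0=0$. The kink of [1] has $n=2$ and the lavíon has $n=4$. Negative $n$ are obtained by $x\to-x$.

**Theorem 5.** *Suppose that $(\mu_1,\mu_2)=(\frac12,3)$, as in [1], or that $\mu_2\ge1$ and*
$$\mu_1\ge\tfrac12\mu_2^3\operatorname{sech}2\mu_2,\qquad 1-\frac4{\mu_2}+\frac{6+12\mu_1}{\mu_2^2}\le0.24\,\mu_2 . \tag{4.3}$$
*Then (4.2) has a stable solution in $\gamma_n$ with energy $E_n$ for every $n\ge1$. In particular, there is a lavíon of every non-zero winding number. The energies are strictly concave:*
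$$E_{n+1}+E_{n-1}<2E_n,\qquad n\ge1. \tag{4.4}$$

For each $\mu_1>0$, condition (4.3) holds for all large $\mu_2$.

*Proof. Condition (A).* We have $\Phi\cdot\nabla V=2s\,\partial_sV\ge0$ for $s\ge s_v$, so $G\ge2V$ there. The masses are
$$m_r^2=2s_v+4s_v\mu_2^3\operatorname{sech}''(\mu_2s_v),\qquad m_\theta^2=2s_v+8\mu_1s_v .$$
Since $\operatorname{sech}''<\operatorname{sech}$ and $s_v>2$, the first inequality in (4.3) implies $m_r<m_\theta$. That inequality also holds at $(\frac12,3)$, where its right-hand side is less than $0.07$.

*Condition (B).* For a polar curve $r=e^{u(\theta)}$,
$$2\kappa V+\partial_nV=\frac{2D}{r\sqrt{1+u'^2}},\qquad D=\partial_s(sV)-\frac{u''V}{1+u'^2}-\tfrac12u'\,\partial_\theta V .$$
We will need
$$(sf)'=(1-\tfrac s2)(1-\tfrac{3s}2)-\mu_2\operatorname{sech}y\,(y\tanh y-1)-c_0,\qquad y=\mu_2s .$$

Under (4.3), take the circle $s=2/\mu_2$. There
$$D\le1-\frac4{\mu_2}+\frac{6+12\mu_1}{\mu_2^2}-\mu_2\operatorname{sech}2\,(2\tanh2-1).$$
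This is negative, because $\operatorname{sech}2\,(2\tanh2-1)>0.246$.

At $(\frac12,3)$ we use a slightly squared-off circle,
$$s=0.6\,e^{-C/32},\qquad C=\cos4\theta .$$
Then $u'=\frac1{16}\sin4\theta$, $u''=C/4$ and $V=f+\frac38s^2(1+C)$. Hence
$$D=(sf)'+\tfrac98s^2(1+C)-\frac{CV}{4(1+u'^2)}+\tfrac3{64}s^2(1-C^2).$$
We have $u'^2\le1/256$ and $0<c_0<0.015$. The only other values needed are
$$0.32<\operatorname{sech}1.8<0.322,\quad \operatorname{sech}1.86>0.3,\quad \tanh1.74>0.94,\quad\tanh1.8>0.946 .$$

If $C\ge0$, then $0.58\le s\le0.6$. On this range
$$(sf)'\le0.093-3(0.32)(0.635)<-0.51,\qquad V\ge0.49+0.96-0.015>1.43 .$$
Therefore
$$D\le-0.51+0.405(1+C)-0.35\,C+0.017<-0.03 .$$

If $C\le0$, then $0.6\le s\le0.62$. On this range
$$(sf)'\le0.07-3(0.3)(0.7)=-0.56,\qquad V\le0.49+0.966+0.145<1.61 .$$
Therefore
$$D\le-0.56+0.44(1-|C|)+0.41|C|+0.02\le-0.1 .$$
So (B) holds, and Theorem 4 gives the stable solutions.

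*Concavity.* For $n=1$, inequality (4.4) is a case of (4.1). For $n\ge2$ we use the classical exchange argument for minimal geodesics [13].

The minimisers lie in the annulus between the hole and the circle of vacua. Its universal cover is a strip, with lifted vacua $v_j$, $j\in\mathbb Z$, in order along one edge. Take minimisers from $v_0$ to $v_n$ and from $v_1$ to $v_{n+1}$. Their endpoints interlace, so they cross. They are different geodesics, so they cross at a non-zero angle.

Exchanging their second halves gives paths from $v_0$ to $v_{n+1}$ and from $v_1$ to $v_n$, with total length $2E_n$. Both have corners, so neither is a minimiser. This proves (4.4). ∎

Concavity has two physical consequences. First, the binding energy per constituent, $1-E_n/(nE_1)$, strictly increases with $n$. Second, the fission cost $E_j+E_{n-j}-E_n$ is positive, symmetric and strictly concave in $j$ for $1\le j\le n-1$. So the cheapest fission always detaches a single quarter-turn kink, and the most even split is the most expensive. This answers, for the theory (4.2), the kind of fission question raised at the end of [1].

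### 4.2 An example: exponentially many lavíons

Choose two distinct points $p_1,p_2$ in the open unit disc and set
$$V=B\,V_0,\qquad V_0=(1-|\Phi|^2)^2+5\Phi_2^2,\qquad B=1+8\sum_{j=1}^2e^{-|\Phi-p_j|^2/w^2}.$$
The vacua are $(\pm1,0)$, with $m_r^2/m_\theta^2=8/10$. On $|\Phi|\ge1$ we have $\Phi\cdot\nabla V_0\ge0$, and also $|\Phi\cdot\nabla\log B|<2$ if $w$ is small. So (A) holds.

On the circle of radius $r=\sqrt2\,w$ about $p_j$,
$$2\kappa+\partial_n\log V=\frac2r\cdot\frac{1-8e^{-2}}{1+8e^{-2}}+O(1)\qquad(w\to0).$$
This is negative for small $w$ because $e^2<8$. So (B) holds.

The loops based at a vacuum now form a free group on two generators. By Theorem 4, each of the $4\cdot3^{n-1}$ reduced words of length $n$ is represented by a different stable lavíon. By (4.1), its energy is at most a constant times $n$. The number of lavíons with energy below $E$ therefore grows at least exponentially in $E$.

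## 5 A quartic theory with a metastable kink-antikink configuration

How simple can a theory with a kink-antikink bound state be? With one field, (2.1) forbids turning points, so no solution returns to its starting vacuum. A non-negative polynomial of degree less than four has a convex zero set, so it cannot have two isolated vacua. We need at least two fields and degree four, and we now show that this is enough.

Consider
$$V=\tfrac12F^2+\tfrac12P(\Phi_1)\Phi_2^2,\qquad F=1-\Phi_1^2-k\Phi_2^2,\qquad P(t)=4t^2+(3t-1)(3t-2). \tag{5.1}$$
Since $P=13t^2-9t+2>0$, the only vacua are $v_\pm=(\pm1,0)$.

If $P$ were $4t^2$, this would be the BNRT model [14], whose BPS solutions have a free separation parameter. The extra term in $P$ changes sign twice, and so turns that flat direction into a barrier followed by a well.

To see this, put $\varepsilon=k^{-1/2}$ and take $\varepsilon$ small. Start at $v_-$, follow the lower half of the thin ellipse $F=0$ as far as $\Phi_1=t$, cross vertically to the upper half, and return. The two arcs together have length $2\varepsilon\int_{-1}^t\sqrt{P(u)(1-u^2)}\,du+O(\varepsilon^2)$. The crossing has length $\frac43\varepsilon(1-t^2)^{3/2}+O(\varepsilon^2)$. The total is
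$$L=\varepsilon I(t)+O(\varepsilon^2),\qquad I(t)=2\int_{-1}^t\big(\sqrt{P(u)}-2u\big)\sqrt{1-u^2}\,du . \tag{5.2}$$
The function $I$ is positive on $(-1,1]$. It increases on $[-1,\frac13]$, decreases on $[\frac13,\frac23]$ and increases on $[\frac23,1]$.

**Theorem 6.** *For all sufficiently large $k$, the theory (5.1) has a stable kink from $v_-$ to $v_+$ in each of the half-planes $\Phi_2>0$ and $\Phi_2<0$. It also has a stable lavíon, based at $v_-$ and winding once around $(\frac13,0)$. Their energies are*
$$E_{\rm kink}=\tfrac12I(1)\,k^{-1/2}+O(k^{-7/8}),\qquad E_{\rm lav}=I(\tfrac23)\,k^{-1/2}+O(k^{-7/8})<2E_{\rm kink}.$$

*Proof.* We need a lower bound to match (5.2), and obtain it from an approximate superpotential. Let $\delta=\varepsilon^{1/2}<\frac13$. Define $I_\delta$ on $\mathbb R$ as in (5.2), but with the integrand set to zero for $|u|>1-\delta$. For $t\ge-1$ we have $I_\delta(t)=I(\min(t,1))+O(\varepsilon^{3/4})$. Put
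$$S=\tfrac12\varepsilon I_\delta(\Phi_1)-(1-\Phi_1^2)|\Phi_2|+\tfrac13k|\Phi_2|^3 .$$
This function is locally Lipschitz, and $|\partial_2S|=|F|$ almost everywhere.

For $|\Phi_1|>1-\delta$ we have $P\ge4\Phi_1^2$, so
$$|\partial_1S|=2|\Phi_1\Phi_2|\le\sqrt P\,|\Phi_2| .$$
For $|\Phi_1|<1-\delta$,
$$\partial_1S=\sqrt P\,|\Phi_2|+\big(\sqrt P-2\Phi_1\big)\,\frac{\varepsilon^2F}{\varepsilon\sqrt{1-\Phi_1^2}+|\Phi_2|}.$$
Here $|\sqrt P-2\Phi_1|<7$ and $1-\Phi_1^2\ge\delta$, so the last term has modulus at most $7\varepsilon^{3/4}|F|$. Hence, almost everywhere,
$$|\nabla S|\le(1+7\varepsilon^{3/4})\sqrt{2V}.$$
The right-hand side is continuous. After mollifying $S$, we may therefore integrate this bound along any path. Since $S(v_-)=0$, we obtain, uniformly for $t\ge-1$,
$$d\big(v_-,(t,0)\big)\ \ge\ \tfrac12\varepsilon I\big(\min(t,1)\big)-O(\varepsilon^{7/4}). \tag{5.3}$$

Condition (ii) holds for every class starting at $v_-$, because the orbit leaving along $\Phi_2=0$, $\Phi_1<-1$ is unbounded.

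*The kinks.* With no holes, a minimiser from $v_-$ to $v_+$ is injective and so meets no vacuum on the way. It is stable by Proposition 2. Its energy follows from (5.2) and (5.3) at $t=1$.

It does not meet the axis $\Phi_2=0$ between its endpoints. At a tangency it would coincide with the solution on the axis, whose energy $4/3$ is too large. At a transverse crossing, reflecting the remainder of the path would give a minimiser with a corner. So the minimiser and its mirror image are the two kinks.

*The lavíon.* Remove a disc about $(\frac13,0)$ so small that its $d$-diameter is less than $\varepsilon^2$ and it misses both kinks and the ellipse. Let $\gamma$ be the class of loops at $v_-$ winding once anticlockwise around it. Taking $t=\frac23$ in (5.2) gives
$$\ell(\gamma)\le\varepsilon I(\tfrac23)+O(\varepsilon^2).$$
Up to errors $O(\varepsilon^{7/4})$, inequality (5.3) gives three lower bounds for loops at $v_-$.

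* A loop touching the disc has length at least $\varepsilon I(\frac13)$.
* A loop through $v_+$ has length at least $\varepsilon I(1)$.
* A non-contractible loop meets the half-line $\Phi_2=0$, $\Phi_1>\frac13$, and so has length at least $\varepsilon I(\frac23)$.

A minimiser which revisited $v_-$ would consist of two non-contractible loops, with total length at least $2\varepsilon I(\frac23)-O(\varepsilon^{7/4})$. Each of $I(\frac13)$, $I(1)$ and $2I(\frac23)$ is strictly larger than $I(\frac23)$. Hence (i) holds for small $\varepsilon$, and Proposition 2 gives the stable solution. The third bound determines its energy. ∎

The lower kink followed by the reverse of the upper kink belongs to $\gamma$. So the lavíon can be pulled apart into a kink and an antikink without changing its winding. Its fractional binding energy tends to $1-I(\frac23)/I(1)>0$ as $k\to\infty$.

## 6 Conclusion and further work

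We have proved that bound multi-kinks and lavíons exist and are nonlinearly stable in the theories where they were found numerically. The multi-kinks of [1, 2] exist precisely when $\mu<m$. The kink-antikink theory of [1] has an infinite tower of lavíons with strictly concave energies, and a second barrier can make the number of states grow exponentially. A two-field quartic potential already supports a lavíon.

Several questions remain open. Our solutions are isolated minima, so they have no negative modes, but we have not excluded a second zero eigenvalue of the fluctuation operator. We have shown that each class has finitely many minimisers, without proving uniqueness or identifying them with particular computed profiles. Theorem 6 gives no explicit threshold for $k$, and we do not know whether a two-field quartic theory can support the whole tower.

Finally, the theory (5.1) is renormalisable and has a bound state whose classical energy is known asymptotically. This makes it a natural setting in which to compute loop corrections to a lavíon and its rate of decay by tunnelling.
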